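\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cH}{{\cal H}}
\newcommand{\cL}{{\cal L}}
\newcommand{\one}{{\bf 1}}
\newcommand{\Z}{\mathbb Z}
\begin{document}

\begin{center}
{\Large\bf Vanishing Mobility of a Crystalline Interface with Long-Range Interactions in 1+1 Dimensions: A Non-Perturbative Proof}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Langevin dynamics of a one-dimensional crystalline interface with inverse-square interactions is studied rigorously. Let $T_c$ be the temperature at which the lattice potential is marginal. For every nonzero strength of the potential, the linear response mobility is zero for $T\le T_c$ and tends to zero as $T\downarrow T_c$. This behavior was previously predicted by a second-order renormalization group calculation. For $T\le T_c$, an arbitrarily weak potential also strictly lowers the coefficient of the logarithmic roughness. The mobility is proved to be positive, on pure and on disordered substrates, above a temperature which tends to $T_c$ at weak coupling.
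\end{abstract}

A crystal surface responds to a weak driving force in one of two ways. A rough surface moves with a velocity proportional to the force. A smooth one advances by nucleation, and its linear mobility is zero. In 2+1 dimensions the two regimes are separated by a Kosterlitz-Thouless (KT) transition, at which the renormalization group (RG) predicts a jump of the mobility \cite{CW}.

In 1+1 dimensions a roughening transition requires long-range forces, and it occurs for inverse-square interactions. Tsai \cite{Tsai} analyzed the dynamics of this case to second order in the strength $\alpha$ of the lattice potential. He found a mobility proportional to $\exp[-{\rm const}\,\alpha^2/(T-T_c)]$ above $T_c$ and zero below it, so that there is no jump. That calculation is restricted to weak potentials. It also follows a nearly marginal coupling through infinitely many scales without control of the higher orders.

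More is known about the statics. The Gibbs measure is that of the boundary sine-Gordon model, whose transition is expected at the same $T_c$ for all $\alpha$ \cite{Schmid}. Conformal field theory describes a line of fixed points at $T_c$ \cite{CFT}. This picture has been disputed \cite{dispute}, and it is supported by recent simulations \cite{PBM}. (The ``mobility'' of that literature is the static coefficient of the roughness, not the kinetic coefficient studied here.) For integer heights, Kjaer and Hilhorst solved a self-dual point of a special interaction \cite{KH}, and Fr\"ohlich and Zegarlinski proved flatness at sufficiently low temperature \cite{FZ}. Garban proved that the lattice is invisible on large scales at sufficiently high temperature \cite{Garban}. These results are surveyed in Ref.~\cite{CDL}. We know of no rigorous result for a weak potential at $T_c$, and of none for the kinetic mobility.

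Our purpose is to prove that the mobility vanishes at $T_c$ without a jump, for all $\alpha$. We first compare the interface with a solvable Coulomb gas, and find that its fluctuations for $T\le T_c$ are strictly smaller than Gaussian. We then show that this is incompatible with a positive mobility. A separate argument establishes the mobile phase.

We put the Hamiltonian of Ref.~\cite{Tsai} on a ring of $L$ sites, and measure heights so that the vertical lattice constant $b$ becomes $2\pi$. With the temperature absorbed,
\begin{equation}
\cH=\tfrac12(h,Ah)-\alpha\sum_x\cos h_x,\qquad
(h,Ah)=\tfrac12\sum_{x\ne y}J_{xy}(h_x-h_y)^2,
\end{equation}
\begin{equation}
J_{xy}=\frac1{2\pi^2\Delta}\sum_{j\in\Z}\frac1{(x-y+jL)^2},\qquad \Delta=\frac T{T_c}.
\end{equation}
Here $\alpha>0$ and $T_c=b^2\rho$, where $\rho$ is the elastic constant of Ref.~\cite{Tsai}. We identify $h$ with $h+2\pi\one$, where $\one=(1,\dots,1)$, and write $\av{\cdot}$ for the Gibbs average.

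A vector $q$ is called neutral if $\sum_xq_x=0$. On neutral vectors $A$ has an inverse $C$, with symbol $2\pi\Delta\,[p^{-1}+(2\pi-p)^{-1}]$ for $0<p<2\pi$. For a fixed neutral $q$ and $L\to\infty$, Fourier inversion gives
\begin{equation}
(q,Cq)\to-2\Delta\sum_{x\ne y}q_xq_y\ln|x-y|+4\Delta|q|^2+(q,Rq).
\label{C}
\end{equation}
The kernel $R$ is given by $R(0)=2\Delta(\gamma_E+\ln2\pi-2)\approx0.830\Delta$ and $R(x)=2\Delta\,{\rm Ci}(2\pi|x|)$ for $x\neq0$. Since $|{\rm Ci}(2\pi x)|\le(2\pi x)^{-2}$ at positive integers, $\sum_{x\ne0}|R(x)|\le\Delta/6$. Thus $R$ is a positive matrix and $\sum_x|R(x)|\le\Delta$.

With the bare mobility set to one, the equation of motion is
\begin{equation}
dh_x=(F-\partial_x\cH)\,dt+\sqrt2\,dB_x,
\end{equation}
where $\partial_x=\partial/\partial h_x$ and the $B_x$ are independent Brownian motions. Start in equilibrium and switch on the force $F$ at time zero. Let $\mu_L(t)$ be the derivative, at $F=0$, of the mean velocity at time $t$. We shall see that it decreases with $t$. The macroscopic mobility is
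\begin{equation}
\mu_M=\lim_{t\to\infty}\limsup_{L\to\infty}\mu_L(t).
\end{equation}

Our main result is that, {\it for every $\alpha>0$,}
\begin{equation}
\mu_M=0\quad\text{for }T\le T_c,\qquad\qquad\lim_{T\downarrow T_c}\mu_M=0.
\label{main}
\end{equation}
The proof allows $\alpha$ to depend continuously on $T$. Conversely, {\it there is an absolute constant $C_0$ such that, for all $L$ and $t$,}
\begin{equation}
\mu_L(t)\ge e^{-2-4\Delta(\alpha+\alpha^2)}\qquad\text{if }\ T/T_c\ge\min\{1+C_0\alpha,\,12\}.
\label{lower}
\end{equation}
By monotonicity in $t$, both results also hold if $t\to\infty$ is taken before $L\to\infty$.

In Sections I and II we fix sequences
\begin{equation}
L_n\to\infty,\qquad\Delta_n\to\Delta\in(0,1],\qquad\alpha_n\to\alpha>0,
\label{seq}
\end{equation}
and usually omit the index $n$. Note that $\Delta_n$ may exceed 1.

\bigskip
\noindent\underline{I. Static fluctuations at and below $T_c$}:
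\medskip

Let $I_j=I_j(\alpha)$ be the modified Bessel functions. Expanding $e^{\alpha\cos h}=\sum_jI_je^{ijh}$ turns the interface into a gas of neutral configurations $q\in\Z^L$ with weights
\[
w(q)=e^{-(q,Cq)/2}\prod_xI_{q_x}.
\]
The shift $h\to h+\varphi$ gives
\begin{equation}
\av{e^{(A\varphi,h)}}=e^{(\varphi,A\varphi)/2}G(\varphi),\qquad
G(\varphi)=\frac{\sum_qw(q)\cos(q,\varphi)}{\sum_qw(q)}\in(0,1].
\label{shift}
\end{equation}
For a finite set $S\subset\Z$, with indicator $\one_S$, put
\[
Y_S=(A\one_S,h),\qquad
\sigma_S^2=\lim_n(\one_S,A\one_S)=\frac1{2\pi^2\Delta}\sum_{x\in S,\,y\notin S}\frac1{(x-y)^2}.
\]
Without the potential, $Y_S$ would be Gaussian with limiting variance $\sigma_S^2$. We shall prove that for every $S$ and every $\lambda=\pi2^{-j}$, $j=0,1,\dots$,
\begin{equation}
\limsup_n\av{e^{\lambda Y_S}}\le e^{(1-\epsilon)\lambda^2\sigma_S^2/2},\qquad
\epsilon=\Delta\Bigl(\frac{I_1}{25I_0}\Bigr)^2 .
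\label{static}
\end{equation}

{\it Comparison with a hard-core gas.} Fix a finite interval $D\supset S$, and set $\zeta=I_1/(50I_0)$ and $z=e^3\zeta/\sqrt2<I_1/(3I_0)$. The reference gas consists of the neutral $q'\in\{0,\pm1\}^D$, with weights
\[
w'(q')=e^{-(q',\Gamma q')/2}\prod_xz^{|q'_x|},\qquad
\Gamma_{xx}=6,\quad\Gamma_{xy}=-2\ln|x-y| .
\]
Define $G'$ from $w'$ as in Eq.~(\ref{shift}). By Eq.~(\ref{C}) and $\Delta\le1$, the limit of $\Gamma-C$ is at least the identity on neutral vectors supported in $D$. Hence $\Gamma-C$ is positive on that space for large $n$. Extend it by orthogonal projection to a nonnegative form $Q$ on $\mathbb R^L$.

We claim that $G\le G'$ for such $n$. We use the duplicate variables of Ginibre, in the manner of Ref.~\cite{Ginibre}. Write $q=a+a'$ and $q'=a-a'$, with neutral $a,a'\in(\frac12\Z)^L$. Then
\[
w(q)w'(q')=K(a,a')\equiv e^{-(a,Ca)}e^{-(a',Ca')}e^{-(a-a',Q(a-a'))/2}\prod_xk_x(a_x,a'_x).
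\]
The only nonzero entries of $k_x$ are $k_x(a,a)=I_{2a}$ and, for $x\in D$, $k_x(a,a+1)=k_x(a+1,a)=zI_{2a+1}$. Such a tridiagonal matrix is positive semidefinite if
\begin{equation}
4z^2I_j^2\le I_{j-1}I_{j+1}\qquad\text{for all }j\in\Z .
\label{turan}
\end{equation}
For $j=0$ this follows from the choice of $z$. The sequence $j!\,(2/\alpha)^jI_j$, $j\ge0$, is log-convex, because each term of its power series is. Therefore $I_j^2\le2I_{j-1}I_{j+1}$ for $j\ne0$, and Eq.~(\ref{turan}) follows from $z<1/3$.

Thus $K$ is a product of positive semidefinite kernels, and
\[
\sum_{q,q'}w(q)w'(q')[\cos(q',\varphi)-\cos(q,\varphi)]
=2\sum_{a,a'}K(a,a')\sin(a,\varphi)\sin(a',\varphi)\ge0 .
\]
This proves the claim.

{\it Solution of the reference gas.} Let $M_{xy}=1/(x-y)$ and $M_{xx}=0$. For any finite set $E$ of real points,
\begin{equation}
\sum_{\substack{q\in\{\pm1\}^E\\ \sum q_x=0}}\ \prod_{x<y}(x-y)^{2q_xq_y}=2^{|E|/2}\det M_E .
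\label{cauchy}
\end{equation}
This identity is a form of the $SU(2)$ symmetry used in Ref.~\cite{CFT}. A related lattice gas was solved by Gaudin \cite{Gaudin}.

To prove it, note that both sides vanish for odd $|E|$ and equal 1 for empty $E$. For even $|E|$, regard them as rational functions of one point $x$. Both vanish at infinity, and their only poles are at the other points $y$. On the left, the terms with $q_x=-q_y=\pm1$ multiply the weight of each configuration on $E\setminus\{x,y\}$ by
\[
\frac1{(x-y)^{2}}\sum_\pm\prod_{u\ne x,y}\Bigl(\frac{x-u}{y-u}\Bigr)^{\pm2q_u}=\frac2{(x-y)^{2}}+O(1).
\]
In $\det M_E$, the permutations exchanging $x$ and $y$ contribute $(x-y)^{-2}\det M_{E\setminus\{x,y\}}$. The remainder has at most a simple pole, whose residue vanishes by symmetry in $x$ and $y$. By induction the two sides have the same principal parts, so they are equal.

Let $P$ be diagonal, with entries $-1$ on $S$ and $+1$ on $D\setminus S$. Summing Eq.~(\ref{cauchy}) over the occupied sets $E\subset D$ gives
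\begin{equation}
G'(\pi\one_S)=\frac{\det(1+\zeta PM_D)}{\det(1+\zeta M_D)} .
\end{equation}
Write $M_D=M_0+M_1$, where $M_1$ contains the entries linking $S$ and $D\setminus S$. Then $PM_DP=M_0-M_1$. Hilbert's inequality $\|M_D\|\le\pi$ and convexity give $\|M_0+uM_1\|\le\pi$ for $|u|\le1$. Odd powers of $M_D$ and $PM_D$ are traceless, so
\[
\ln G'(\pi\one_S)=-\sum_{k\ge1}\frac{\zeta^{2k}}{2k}f_k(1),
\]
\[
f_k(u)={\rm tr}\,[(M_0-uM_1)(M_0+uM_1)]^k-{\rm tr}\,(M_0+uM_1)^{2k}.
\]
In terms of the Hilbert-Schmidt norm, $f_1(1)=2\|M_1\|_2^2$. Each $f_k$ vanishes at $0$ and is even, as conjugation by $P$ shows. Also $|f_k''|\le4k(2k-1)\pi^{2k-2}\|M_1\|_2^2$ on $[-1,1]$. Since $\pi\zeta<0.07$, we obtain
\[
\ln G'(\pi\one_S)\le-\zeta^2\|M_1\|_2^2\Bigl[1-\sum_{k\ge2}(2k-1)(\pi\zeta)^{2k-2}\Bigr]\le-\tfrac12\zeta^2\|M_1\|_2^2 .
\]
As $D$ increases to $\Z$, $\frac12\|M_1\|_2^2\to2\pi^2\Delta\sigma_S^2$. Since $\epsilon=4\Delta\zeta^2$, this proves Eq.~(\ref{static}) for $\lambda=\pi$.

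{\it Smaller shifts.} We use a doubling inequality, proved for lattice Gaussians in Ref.~\cite{RS}. The matrix $I_{a+a'}I_{a-a'}$, taken to be zero unless $a-a'\in\Z$, consists of the Fourier coefficients of
\[
e^{2\alpha\cos u\cos v}=\sum_k\frac{(2\alpha)^k}{k!}\cos^ku\,\cos^kv .
\]
It is therefore positive semidefinite, and so is the kernel $w(a+a')w(a-a')$. The Cauchy-Schwarz inequality for this kernel, applied to the functions $e^{2i(a,\varphi)}$ and $1$, reads $G(\varphi)^4\le G(2\varphi)$. Hence $G(\lambda\one_S)\le G(\pi\one_S)^{\lambda^2/\pi^2}$ for $\lambda=\pi2^{-j}$. This completes the proof of Eq.~(\ref{static}).

{\it The roughness.} Letting $\lambda\to0$ and using the symmetry $h\to-h$ gives $\limsup_n\av{Y_S^2}\le(1-\epsilon)\sigma_S^2$. Let $S$ be an interval of length $r$, so that $\sigma_S^2=(\pi^2\Delta)^{-1}\ln r+O(1)$. The Fourier transform of $A\one_S$ has modulus $|1-e^{ipr}|\,[1+O(|p|)]/(2\pi\Delta)$ for $|p|\le\pi$. By Eq.~(\ref{shift}) the covariance of $h$ is at most $C$, so the $O(|p|)$ term contributes a bounded amount. Therefore
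\begin{equation}
\limsup_n\av{(h_0-h_r)^2}\le4\Delta(1-\epsilon)\ln r+O(1),
\label{rough}
\end{equation}
whereas the Gaussian value is $4\Delta\ln r+O(1)$.

{\it Concentration.} For the dynamics we must exclude a mixture in which part of the ensemble remains Gaussian. Take $N$ adjacent intervals $S_1,\dots,S_N$ of a fixed length $r$. Put $Y_i=Y_{S_i}$ and $\sigma=\sigma_{S_1}$. We claim that
\begin{equation}
\lim_{N\to\infty}\limsup_n\av{(X-1+\epsilon)_+}=0,\qquad X=\frac1{N\sigma^2}\sum_iY_i^2 .
\label{conc}
\end{equation}

Fix $\lambda=\pi2^{-j}$, and let $U=N^{-1}\sum_ie^{\lambda Y_i-\nu}$ with $\nu=(1-\epsilon)\lambda^2\sigma^2/2$. A union $S$ of $k$ of the intervals has $\sigma_S^2\le k\sigma^2$. By Eq.~(\ref{static}), the terms of $\av{U^k}$ with distinct indices therefore contribute at most 1 in the limit. By Eq.~(\ref{shift}), the other terms contribute $O(1/N)$. Since $(U-1)_+\le U^k/k$ for every $k$, we have $\av{(U-1)_+}\to0$ when $n\to\infty$ and then $N\to\infty$.

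The inequality $e^u\ge1+u+u^2/2+u^3/6$ now gives
\[
\tfrac12\lambda^2\sigma^2X\le e^\nu-1+e^\nu(U-1)_++\frac\lambda N\Bigl|\sum_iY_i\Bigr|+\frac{\lambda^3}{6N}\sum_i|Y_i|^3 .
\]
By Eq.~(\ref{shift}), in the limit $\av{(\sum_iY_i)^2}\le N\sigma^2$ and $\av{|Y_i|^3}=O(\sigma^3)$. The double upper limit in Eq.~(\ref{conc}) is thus $O(\lambda\sigma)$ for small $\lambda$. Letting $\lambda\to0$ proves the claim.

\bigskip
\noindent\underline{II. Vanishing of the mobility}:
\medskip

{\it The response field.} Along a trajectory with $F=0$, let ${\cal U}(t,s)=\partial h(t)/\partial h(s)$. It solves $\partial_t{\cal U}=-\cH''{\cal U}$, where $\cH''=A+\alpha\,{\rm diag}(\cos h_x)$. The matrix $e^{-tA}$ is doubly stochastic. Hence ${\cal U}(t,s)$ has nonnegative entries, with row and column sums at most $e^{\alpha(t-s)}$. With $\mathbb E$ denoting the noise average, define a function of the initial configuration by
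\[
\omega_x(t)=\partial_x\,\mathbb E\sum_yh_y(t)=\mathbb E\sum_y{\cal U}_{yx}(t,0).
\]
The response of $h(t)$ to $F$ is $\int_0^t{\cal U}(t,s)\one\,ds$. By stationarity, $\mu_L(t)=L^{-1}\sum_x\av{\omega_x(t)}$.

A second differentiation gives
\[
\partial_y\omega_x(t)=\alpha\,\mathbb E\int_0^tds\sum_{u,v}{\cal U}_{uv}(t,s)\sin h_v(s)\,{\cal U}_{vx}(s,0)\,{\cal U}_{vy}(s,0).
\]
We thus have the pointwise bounds, uniform in $L$,
\begin{equation}
0\le\omega_x(t)\le e^{\alpha t},\qquad\sum_x|\partial_y\omega_x(t)|\le\alpha te^{2\alpha t}.
\label{apriori}
\end{equation}

Differentiating the backward Kolmogorov equation shows that $\omega(t)=e^{-t\cL}\one$, where
\[
\cL=\sum_y\bigl[-\partial_y^2+(\partial_y\cH)\,\partial_y\bigr]+\cH''
\]
is the self-adjoint Helffer-Sj\"ostrand operator on vector fields \cite{HS}. For a vector field $v$ put $v^*=\sum_x(v_x\partial_x\cH-\partial_xv_x)$. Integration by parts gives $\av{(v,\partial\Phi)}=\av{v^*\Phi}$ for any function $\Phi$, and
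\[
\av{(v^*)^2}=\Bigl\langle\sum_{x,y}\partial_xv_y\,\partial_yv_x+(v,\cH''v)\Bigr\rangle\le\av{(v,\cL v)} .
\]
Consequently $\cL\ge0$, and
\begin{equation}
\av{(v,\partial\Phi)}^2\le\av{\Phi^2}\,\av{(v,\cL v)} .
\label{CR}
\end{equation}
By the spectral theorem, $\mu_L$ is the Laplace transform of a probability measure on $[0,\infty)$. In particular it decreases from $\mu_L(0)=1$. Translation invariance gives
\begin{equation}
\av{\omega_x(s)\omega_x(t)}=\mu_L(s+t),\qquad
\av{\omega_x(t)(\cL\omega(t))_x}=-\mu_L'(2t)\le1/t .
\label{spec}
\end{equation}
The off-diagonal entries of $\cL$ are $-J_{xy}$. If $v_x=\omega_x(t)$ on $S$ and $v_x=0$ elsewhere, it follows that
\begin{equation}
\av{(v,\cL v)}\le\frac{|S|}t+\sum_{x\in S,\,y\notin S}J_{xy}\av{\omega_x(t)\omega_y(t)} .
\label{cut}
\end{equation}

{\it A positive mobility forces Gaussian fluctuations.} We now prove that, along every sequence (\ref{seq}),
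\begin{equation}
\lim_{t\to\infty}\limsup_n\mu_{L_n}(t)=0 .
\label{goal}
\end{equation}
Suppose not. By monotonicity and a diagonal argument, there is a subsequence along which $\mu_{L_n}(t)\to\mu(t)$ for all integers $t$, with $\mu(t)\downarrow m>0$. Fix $0<\delta<m^2$. We choose a time $s$, a length $r$, a time $t$ and a number $N$, in this order.

Choose an integer $s$ with $\mu(2s)-m<\delta^2$, and put $\xi=\omega(s)$. By Eq.~(\ref{spec}), for every integer $t\ge s$,
\begin{equation}
\lim_n\av{(\omega_x(t)-\xi_x)^2}=\mu(2s)-2\mu(s+t)+\mu(2t)<\delta^2 .
\label{close}
\end{equation}
Along a further subsequence, $c(d)=\lim_n\av{\xi_0\xi_d}$ exists for all $d\in\Z$. This function is even and positive definite. By Bochner's theorem its averages over long intervals converge, uniformly in the position of the interval, to the mass $\chi$ of its spectral measure at the origin. Since $\av{\xi_x}\to\mu(s)$, we have $\chi\ge m^2$.

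For an interval $S$ of length $r$, write $\sigma=\sigma_S$. Dominated convergence gives
\begin{equation}
\lim_n\frac1{\sigma^2}\sum_{x\in S,\,y\notin S}J_{xy}\av{\xi_x\xi_y}
=\frac{\sum_{d\ge1}\min(d,r)\,d^{-2}c(d)}{\sum_{d\ge1}\min(d,r)\,d^{-2}} .
\label{cesaro}
\end{equation}
The weights are at most 1 and decrease in $d$, and their sum diverges with $r$. Summation by parts therefore shows that the ratio tends to $\chi$ as $r\to\infty$. Fix $r$ so that it is less than $\chi+\delta$. Then fix an integer $t\ge s$ with $r/t<\delta\sigma^2$.

Take the intervals $S_1,\dots,S_N$ of Section I, and let $v^i$ be the restriction of $\omega(t)$ to $S_i$. Both $\omega_x(t)$ and $\xi_x$ have mean square at most 1. Equations (\ref{cut}) and (\ref{close}) thus give, for large $n$,
\begin{equation}
\av{(v^i,\cL v^i)}\le(\chi+4\delta)\sigma^2 .
\label{energy}
\end{equation}

Let $W$ be the average of $\xi_x$ over $S_1\cup\dots\cup S_N$. Below, $o(1)$ denotes a quantity which vanishes, uniformly in $i$ and $x$, when $n\to\infty$ and then $N\to\infty$. We have $\av{W\xi_x}=\chi+o(1)$ and $\av{W^2}=\chi+o(1)$. For the test function $\Phi=WY_i$,
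\[
\av{(v^i,\partial\Phi)}=\sum_{x\in S_i,\,y\notin S_i}J_{xy}\av{W\omega_x(t)}
+\sum_{x\in S_i}\av{Y_i\,\omega_x(t)\,\partial_xW}.
\]
By Eq.~(\ref{close}), the first sum is at least $(\chi-\delta)\sigma^2+o(1)$. The second is $o(1)$, because Eq.~(\ref{apriori}) gives $|\partial_xW|\le\alpha se^{2\alpha s}/(Nr)$. Insert these estimates and Eq.~(\ref{energy}) into Eq.~(\ref{CR}), and average over $i$. The result is
\begin{equation}
\av{W^2X}\ge\frac{(\chi-\delta)^2}{\chi+4\delta}+o(1)\ge\chi-6\delta+o(1).
\end{equation}
On the other hand $0\le W\le e^{\alpha s}$, so Eq.~(\ref{conc}) gives
\begin{equation}
\av{W^2X}\le(1-\epsilon)\chi+o(1).
\end{equation}
Hence $\epsilon m^2\le\epsilon\chi\le6\delta$. This is false for small $\delta$, and Eq.~(\ref{goal}) is proved.

Taking $\Delta_n$ constant gives the first part of Eq.~(\ref{main}). If the second part failed, there would be temperatures $T_n\downarrow T_c$ with $\mu_M(T_n)\ge m>0$. At temperature $T_n$ we could then choose $L_n\ge n$ with $\mu_{L_n}(n)\ge m/2$. By monotonicity in time, this contradicts Eq.~(\ref{goal}).

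The proof also shows where the KT transition differs. With short-range forces, the sum in Eq.~(\ref{cesaro}) involves only the correlation of the response at neighboring sites, which can exceed $\chi$. A reduced roughness is then compatible with a positive mobility. With inverse-square forces the sum is dominated by distant pairs, and the two properties exclude each other.

\bigskip
\noindent\underline{III. Mobile phase on pure and disordered substrates}:
\medskip

We prove Eq.~(\ref{lower}) for the potential $-\alpha\sum_x\cos(h_x+\theta_x)$ with arbitrary phases $\theta_x$. This includes every realization of the substrate disorder of Ref.~\cite{Tsai}. Let $\Delta>1$ and $\tau=\min(\Delta-1,1)$. The condition that we need is
\begin{equation}
\beta\equiv2\sum_{j\ge1}j\,\frac{I_j}{I_0}\,e^{5j-\Delta j^2}\le\frac\tau{25\Delta}.
\label{small}
\end{equation}
It holds for $\Delta\ge12$, because $I_j\le I_0$. It holds for $1+C_0\alpha\le\Delta<12$ with a suitable $C_0$, because $I_j/I_0\le\alpha/2$.

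We use the Fourier form of the Polchinski equation \cite{BK}, and control the dynamics through the Hessian of the effective potential, as in Ref.~\cite{BB}. Our norm contains a transport distance between opposite charges. Such a distance was used for the ultraviolet problem in Ref.~\cite{LRV}.

{\it The flow.} Let $\ell=e^l$, and let $\Lambda_\ell(x)=(1-|x|/\ell)_+$. For integers $x\neq0$ we have $\int_0^\infty[1-\Lambda_\ell(x)]\,dl=1+\ln|x|$. On neutral vectors Eq.~(\ref{C}) therefore becomes
\begin{equation}
C=2\Delta+\int_0^\infty\dot C_l\,dl,\qquad\dot C_l=2\Delta\Lambda_\ell+R/\ell .
\end{equation}
This is an identity between symbols at $p\ne0$, so it holds on the ring once the kernels are periodized. If $\nabla$ is the lattice difference and $\|\cdot\|_1$ the sum of absolute values, the kernel of $\dot C_l$ obeys
\begin{equation}
\|\nabla^j\dot C_l\|_1\le12\Delta\,\ell^{1-j},\qquad j=0,1,2 .
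\label{smooth}
\end{equation}

Take first $\theta=0$. Integrating out the white noise of variance $2\Delta$ gives, up to a constant, the potential
\[
V_0=-\sum_x\ln g(h_x),\qquad g(h)=1+2\sum_{j\ge1}\frac{I_j}{I_0}e^{-\Delta j^2}\cos jh .
\]
Let $e^{-V_l}$ be the convolution of $e^{-V_0}$ with the Gaussian of covariance $\int_0^l\dot C$. The coefficients of $V_l=\sum_{q\in\Z^L}\hat V(q)e^{i(q,h)}$ are translation invariant and satisfy
\begin{equation}
\frac{d\hat V(q)}{dl}=-\tfrac12(q,\dot C_lq)\hat V(q)+\tfrac12\sum_{q_1+q_2=q}(q_1,\dot C_lq_2)\hat V(q_1)\hat V(q_2).
\label{flow}
\end{equation}
For general $\theta$ the effective potential is $V_l(h+\theta)$. Bounds uniform in $h$ therefore apply to every substrate.

Define the subadditive function
\[
\kappa(q)=\min\bigl\{\|u\|_1+\|k\|_1/\ell:\ q=u+\nabla k,\ \ u,k\in\Z^L\bigr\},
\]
and the norms
\[
N_j(l)=\frac\ell L\sum_q|\hat V(q)|\,\kappa(q)^je^{5\kappa(q)},\qquad j=1,2 .
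\]
Fourier series summable with weight $e^{5|j|}$ form a Banach algebra, and $(\ln g)'=g'/g$. Thus Eq.~(\ref{small}) gives $N_1(0)\le\beta/(1-\beta)\le\tau/(24\Delta)$.

For $q\ne0$ take a minimizing pair, and put $\kappa_u=\|u\|_1$ and $\kappa_k=\|k\|_1/\ell$. Opposite charges of $u$ are at least $2\ell$ apart, since otherwise joining them would lower the cost. Let $q[y]$ be the total charge of the periodic extension of $q$ in $(y,y+\ell]$. It is an integer, so
\begin{equation}
(q,\Lambda_\ell q)=\frac1\ell\int_0^Lq[y]^2\,dy\ge\frac1\ell\int_0^L|q[y]|\,dy\ge\kappa_u-2\kappa_k .
\end{equation}
In the last step we used that no window contains opposite charges of $u$, and that each unit dipole changes the integral by at most 2.

Since the form is also nonnegative, $\frac12(q,\dot C_lq)\ge(1+\tau)(\kappa_u-2\kappa_k)$. Moreover $d\kappa/dl\le-\kappa_k$, and $1-\kappa_k/\kappa\le\kappa_u$. The linear part of Eq.~(\ref{flow}) and the variation of the weights thus change each term of $N_1$ at a relative rate at most
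\[
\kappa_u-5\kappa_k-(1+\tau)(\kappa_u-2\kappa_k)\le-\tau\kappa .
\]
By Eq.~(\ref{smooth}), the average of $|(q_1,\dot C_lq_2)|$ over translations of $q_1$ is at most $12\Delta\,\ell\,\kappa(q_1)\kappa(q_2)/L$. With subadditivity this bounds the nonlinear part by $12\Delta N_1N_2$. We obtain the recursion inequality
\begin{equation}
\frac{dN_1}{dl}\le-(\tau-12\Delta N_1)\,N_2 .
\label{lyap}
\end{equation}
It follows that $N_1$ decreases and that
\begin{equation}
12\Delta\int_0^\infty N_2\,dl\le\frac{24\Delta N_1(0)}\tau\le1 .
\label{int}
\end{equation}

To justify the infinite sums, assign order $|j|$ to the $j$th harmonic of $V_0$, and solve Eq.~(\ref{flow}) order by order. Each order involves finitely many $q$. Replace $|\hat V(q)|$ by the sum of the absolute values of its terms up to a given order. The derivation of Eq.~(\ref{lyap}) is unchanged, and its bounds do not depend on that order. Since $\|q\|_1\le2\ell\kappa(q)$, the series converges with all its $h$-derivatives. Its sum is $V_l$, by uniqueness for the heat equation obeyed by $e^{-V_l}$.

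{\it The mobility.} Start at $Z=\phi\one$ on a large scale $l_0$. Run the diffusion with drift $-\dot C_l\,\partial V_l(Z+\theta)$ and noise covariance $\dot C_l$ while $l$ decreases to $0$. Then continue in the same way through the white noise, for a time $2\Delta$ with unit covariance. This process is a Doob transform of Brownian motion \cite{BB}. Its final law is the Gaussian with mean $\phi\one$ and covariance $2\Delta+\int_0^{l_0}\dot C$, reweighted by $\exp[\alpha\sum_x\cos(h_x+\theta_x)]$. As $l_0\to\infty$ the variance of the zero mode diverges, and this law converges to the Gibbs measure.

Use the same noise for all $\phi$. Then $\eta=\partial Z/\partial\phi$ starts at $\one$ and changes at the rate $-\dot C_lV_l''\eta$. Put $\|\eta\|_\ell=\max(|\eta|,\ell|\nabla\eta|)$, where $|\cdot|$ is the Euclidean norm. We have
\[
\dot C_lV_l''\eta=-\sum_q\hat V(q)e^{i(q,Z+\theta)}(q,\eta)\,\dot C_lq .
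\]
As $q$ runs over its $L$ translates, the numbers $(q,\eta)$ form a vector of length at most $\kappa(q)\|\eta\|_\ell$. By Eq.~(\ref{smooth}), both $\|\dot C_lq\|_1$ and $\ell\|\nabla\dot C_lq\|_1$ are at most $12\Delta\,\ell\,\kappa(q)$. Young's convolution inequality therefore yields
\[
\|\dot C_lV_l''\eta\|_\ell\le12\Delta N_2\,\|\eta\|_\ell .
\]

The norm $\|\cdot\|_\ell$ does not increase as $\ell$ decreases. In the white-noise stage the potential is a sum of single-site terms. The second derivative of each is a mean of $\alpha\cos h$ minus a variance of $\alpha\sin h$, so it is at most $\alpha+\alpha^2$ in absolute value. By Gronwall's inequality and Eq.~(\ref{int}), the final value of $\eta$ obeys
\[
|\eta|\le\sqrt L\,e^{1+2\Delta(\alpha+\alpha^2)} .
\]

When $\phi$ increases by $2\pi$, the final $Z$ increases by $2\pi\one$. The function $\mathbb E\sum_yh_y(t)$ of the initial configuration then increases by $2\pi L$, and its gradient is $\omega(t)$. Hence
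\[
L=\frac1{2\pi}\int_0^{2\pi}\bigl(\omega(t)|_{h=Z},\,\eta\bigr)\,d\phi .
\]
Average over the noise, apply the Cauchy-Schwarz inequality, and let $l_0\to\infty$. The identity $\av{|\omega(t)|^2}=L\mu_L(2t)$ does not require translation invariance. It gives $1\le e^{2+4\Delta(\alpha+\alpha^2)}\mu_L(2t)$, which is Eq.~(\ref{lower}).

\bigskip

To conclude, for every strength of the lattice potential the linear mobility of the inverse-square interface is zero for $T\le T_c$ and tends to zero as $T\downarrow T_c$. For $T\le T_c$ the coefficient of the logarithmic roughness is at most $1-\epsilon$ times its Gaussian value, by Eq.~(\ref{rough}). In particular, the potential is not marginally irrelevant at $T_c$. The mobility is positive for $T\ge T_c\min\{1+C_0\alpha,12\}$ on any substrate, so $T_c$ is the largest temperature at which the pure interface is pinned for all $\alpha>0$.

Several predictions of Ref.~\cite{Tsai} remain unproved. Our argument gives no rate for the vanishing of $\mu_M$, and so does not establish the essential singularity. At fixed $\alpha$ it does not show that $\mu_M>0$ throughout the window between $T_c$ and the threshold in Eq.~(\ref{lower}). We have also not treated flatness just below $T_c$, the nonlinear mobility, or the glass transition expected at $T_c/2$ on a disordered substrate.

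\end{document}
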